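# Critical hopping imbalance for trimers on attractive-$U$ Hubbard ladders of any width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two heavy fermions and one light fermion bind on an attractive Hubbard ladder. Simulations have indicated that trimers are absent for equal hopping and need a larger hopping imbalance on wider ladders. For every width, we prove the asymptotic form of the binding threshold at both ends of the coupling range, with explicit constants and all total momenta included. At weak attraction the critical imbalance vanishes as $|U|^3$. At strong attraction it vanishes as $|U|^{-1/2}$ on open ladders and on periodic ladders of even width, but stays finite on periodic ladders of odd width. Thus any imbalance binds a trimer on any ladder at a suitable coupling, and on bipartite ladders binding is reentrant in $U$. For equal hopping we also exclude zero-momentum trimers on all periodic ladders at every $U$.

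**Keywords:** Trimers · Hubbard ladders · Mass imbalance · Dimensional crossover

## Introduction

Spin-dependent optical lattices give the two components of a Fermi gas different tunneling amplitudes. Two heavy fermions can then share one light fermion and form a trimer. On a chain, Orso, Burovski and Jolicoeur found trimers at any hopping imbalance [1]. They also showed numerically that, at low commensurate densities, trimers make Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) correlations decay exponentially. The continuum threshold likewise lies at equal masses [2].

Pilé and Burovski studied ladders of up to five legs with the density matrix renormalization group [3]. At $U=-7t_\uparrow$ they found no trimer for equal hopping, and a critical imbalance that grows with the width. At $U=-5t_\uparrow$ the effect of trimers on pair correlations faded by about four legs. These results leave open how the threshold depends on $U$, and whether a wide ladder excludes trimers at small imbalance.

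Related work concerns other geometries. In harmonic waveguides, atom–dimer scattering was computed in [4] and trimers were studied numerically in [5]. Petrov, Lebedev and Walraven treated the resulting breaking of integrability perturbatively [6]; our weak-coupling mechanism is the lattice counterpart of theirs. On the square lattice, Dolgopolov derived the $U\to-\infty$ atom–dimer Hamiltonian and showed that its critical mass ratio equals one at momentum $(\pi,\pi)$ [7]. That paper uses the fiberwise threshold and does not treat ladders. Absence of zero-momentum trimers on the square lattice at finite coupling is discussed in [8].

This paper gives rigorous results for ladders of arbitrary width. We first reduce the problem to a quadratic form, then establish three facts about the chain, and then treat balanced and imbalanced ladders. We prove that (i) equal hopping gives no zero-momentum trimer on periodic ladders at any $U$, (ii) the weak-coupling threshold is an explicit multiple of $|U|^3$, and (iii) the strong-coupling threshold on bipartite ladders is an explicit multiple of $|U|^{-1/2}$. All results concern three particles. We prove nothing about correlations at finite density.

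## Model and Methods

We consider

$$
\hat H=-\sum_{\langle ij\rangle,\sigma}t_\sigma\big(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm h.c.}\big)-u\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow},\qquad t_\uparrow=1+\eta,\quad t_\downarrow=1-\eta,
$$

with $u=-U>0$ and $0\le\eta<1$. The ladder is infinitely long. Each rung is a path of $W\ge2$ sites (open ladder) or a ring of $W\ge3$ sites (periodic ladder).

Let $E_0(N_\uparrow,N_\downarrow)$ be the bottom of the spectrum. It is the $L\to\infty$ limit of the ground-state energy at length $L$, because finitely supported states are dense. The binding energy, with the sign opposite to that of [3], is

$$
E_{\rm tr}=E_0(1,1)+E_0(0,1)-E_0(1,2)\ge0 .
$$

We say that a trimer is bound if $E_{\rm tr}>0$.

Let $\varphi_n$ be real orthonormal rung modes, with $\varphi_0>0$ and energies $0=e_0<e_1\le\dots$ for unit hopping. Write $\varepsilon(k)=2-2\cos k$. Momentum integrals have measure $dk/2\pi$, and $A(h)$ means $\langle h,Ah\rangle$. Positive constants $c,C$ may depend on the rung, but not on $u$, $\eta$ or the total momentum $K$ along the legs.

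**Reduction to a quadratic form.** We use the form version of the Mattis equation [9]. Label the $\uparrow$ particle 1 and the $\downarrow$ particles 2 and 3, and let $X$ exchange 2 and 3. Shift the free Hamiltonian $H_0$ so that its spectrum starts at zero. The pair-plus-fermion threshold is then $-\lambda$, where $\lambda>0$ is the pair binding energy.

For a function $f(d,s)$ of a pair site $d$ and a spectator site $s$, set $(\mathcal Jf)(x_1,x_2,x_3)=\delta_{x_1x_2}f(x_1,x_3)$. On antisymmetric functions the interaction is $-2uP_-\mathcal J\mathcal J^\dagger P_-$, with $P_-=(1-X)/2$. The Birman–Schwinger principle shows, for $b\ge0$, that $E_{\rm tr}\le b$ if and only if

$$
\mathcal Q(f)=\frac{\|f\|^2}{u}-\big\langle \mathcal Jf,(1-X)(H_0+\lambda+b)^{-1}\mathcal Jf\big\rangle\ge0\quad\text{for all }f. \tag{1}
$$

The same criterion holds in each symmetry sector. We take $b=0$ except in Theorem 3.

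**Chain operators.** Put $\omega(k,q)=t_\downarrow\varepsilon(k)+t_\downarrow\varepsilon(q)+t_\uparrow\varepsilon(K-k-q)$. For $\mu>0$, let $B_\mu$ have kernel $1/(\mu+\omega)$, and let $A_\mu$ be multiplication by $\int dq/(\mu+\omega)$. Define

$$
a(\mu)=[\mu(\mu+8)]^{-1/2},\qquad D_\mu=a(\mu)-A_\mu,\qquad Q_\mu=D_\mu+B_\mu .
$$

Then

$$
Q_\mu(h)=a(\mu)\|h\|^2-\frac12\iint\frac{|h(k)-h(q)|^2}{\mu+\omega(k,q)} . \tag{2}
$$

Integration gives $A_\mu(k)=[(\mu+4+t_\downarrow\varepsilon(k))^2-4|t_\downarrow+t_\uparrow e^{i(K-k)}|^2]^{-1/2}$, so $D_\mu\ge0$. At $K=0$,

$$
A_\mu(k)=\big[\mu(\mu+8)+2t_\downarrow(\mu+4+2t_\uparrow)\varepsilon(k)+t_\downarrow^2\varepsilon(k)^2\big]^{-1/2}. \tag{3}
$$

**Expansion in rung modes.** At fixed $K$, write $f=f(k;y,y')$, where $k$ is the spectator momentum and $y,y'$ are the legs of the pair and the spectator. Set

$$
f_{lm;n}(k)=\sum_{y,y'}\varphi_l(y)\varphi_m(y)\varphi_n(y')f(k;y,y'),\qquad \mu_{lmn}=\lambda+t_\uparrow e_l+t_\downarrow(e_m+e_n).
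$$

Diagonalizing $H_0$ gives

$$
\mathcal Q(f)=\frac{\|f\|^2}{u}-\sum_{lmn}\Big[A_{\mu_{lmn}}(f_{lm;n})-\langle f_{lm;n},B_{\mu_{lmn}}f_{ln;m}\rangle\Big]. \tag{4}
$$

The two-body problem fixes $\lambda$ through

$$
\frac1u=\|\Pi\|,\qquad \Pi=\sum_{lm}a(\mu_{lm0})\,|\varphi_l\varphi_m\rangle\langle\varphi_l\varphi_m| , \tag{5}
$$

where $\varphi_l\varphi_m$ is the pointwise product.

## Analytical calculations

### Selection of the trial state

Take $K=0$. On odd functions, folded onto $(0,\pi)$, the operator $-B_\mu$ has the positive kernel

$$
Z(k,q)=\frac{4t_\uparrow\sin k\sin q}{[\mu+\omega(k,q)][\mu+\omega(k,-q)]}. \tag{6}
$$

Define $\Phi(k)=[\mu+2\varepsilon(k)]^{-1}$ and $\chi(k)=\cot(k/2)\Phi(k)$. The determinant $\Phi\wedge\chi$ is the threshold case of the known exact wave functions of McGuire and Edwards [10]. We verify the property that we need.

**Lemma 1.** *For $\eta=0$ and $K=0$, $Q_\mu\ge0$ on odd functions. The same holds on a ring, with all momentum integrals, including $a(\mu)=\int\Phi$, replaced by averages over the ring momenta.*

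*Proof.* With $z=\cot(k/2)$ and $z'=\cot(q/2)$,

$$
\varepsilon(k)=\frac4{1+z^2},\qquad \omega(k,q)=\frac{8(1+z^2+zz'+z'^2)}{(1+z^2)(1+z'^2)} .
$$

Hence $(z-z')\omega=2z\varepsilon(q)-2z'\varepsilon(k)$, or equivalently

$$
\frac{\chi(k)-\chi(q)}{\mu+\omega(k,q)}=\Phi(q)\chi(k)-\Phi(k)\chi(q). \tag{7}
$$

Adding (7) for $q$ and $-q$ and integrating gives $\int_0^\pi Z(k,q)\chi(q)\,dq=D_\mu(k)\chi(k)$. Writing $h=\chi r$, we obtain

$$
Q_\mu(h)=\int_0^\pi\!\!\int_0^\pi Z(k,q)\chi(k)\chi(q)\,|r(k)-r(q)|^2\ge0. \tag{8}
$$

On a ring set $\chi(0)=0$. The $q=0$ term on the left of (7) is then $\Phi(k)\chi(k)\le\Phi(0)\chi(k)$ for $0<k<\pi$. Thus $Z\chi\le D_\mu\chi$, and (8) holds as a lower bound. ∎

Now let $\mu=\lambda=2\kappa^2$ be small, and let $0\le\eta\le\eta_1<1$. Constants may also depend on $\eta_1$. A superscript indicates the value of $\eta$. Complete the odd functions in the norm $\|h\|_D^2=D^0_\lambda(h)$, and put

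$$
I_0=\int\Phi^2,\qquad I_\pm=\int\Phi^2(1\pm\cos k),\qquad S(h)=\Big(\int|h(k)\sin k|\Big)^2 .
$$

Since $I_0=-a'(\lambda)$ and $\int\Phi^2\varepsilon\le a(\lambda)/2$,

$$
I_0=\frac{1+O(\kappa^2)}{16\kappa^3},\qquad I_+=2I_0\,(1+O(\kappa^2)). \tag{9}
$$

**Lemma 2.** *At $K=0$, uniformly in small $\kappa$:*

*(a) $\|\chi\|_D^2\asymp\kappa^{-6}$, and every odd $h$ can be written as $\alpha\chi+h'$ with $Q^0_\lambda(h)\ge c\|h'\|_D^2$.*

*(b) $Q^\eta_\lambda$ is concave in $\eta$, and its first two $\eta$-derivatives are forms bounded by $C\|\cdot\|_D^2$. Moreover, $Q^0_\lambda(\chi)=0$ and $\partial_\eta Q^\eta_\lambda(\chi)|_{\eta=0}=-4I_0I_+$.*

*(c) $\int\varepsilon|h|^2+S(h)\le C\kappa\|h\|_D^2$.*

*Proof.* By (3) and (6), for $k,q\in(0,\pi)$,

$$
D^0_\lambda(k)\asymp\frac{k^2}{\kappa(\kappa^2+k^2)},\qquad Z\asymp\frac{\sin k\sin q}{(\kappa^2+k^2+q^2)^2},\qquad \chi(k)\asymp\frac{\cot(k/2)}{\kappa^2+k^2}.
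$$

These estimates give the norm of $\chi$ and, with the Cauchy–Schwarz inequality, part (c). They also give

$$
Z(k,q)\chi(q)\ge c\kappa^{-1}D^0_\lambda(k)\chi(k)\qquad\text{for } q\in[\kappa,2\kappa].
$$

Restrict the $q$-integral in (8) to this interval and apply Jensen's inequality. This proves (a), with $\alpha$ the mean of $r$ over $[\kappa,2\kappa]$.

Concavity follows from (2), since $\omega$ is affine in $\eta$. Equations (3) and (6) give $|\partial_\eta^jD^\eta_\lambda|\le CD^0_\lambda$ and $|\partial_\eta^jZ^\eta|\le CZ^0$ pointwise for $j\le2$. Lemma 1 then bounds the derivative forms. Equation (8) gives $Q_\lambda^0(\chi)=0$.

To compute the derivative, truncate $\chi$ to $|k|>\delta$ and differentiate (2), using

$$
\partial_\eta\omega=2\sin k\sin q-2(1-\cos k)(1-\cos q).
$$

The strips $\min(|k|,|q|)<\delta$ contribute $O(\delta^2|\log\delta|)$ at fixed $\kappa$, because $|\partial_\eta\omega|\le C|kq|$. By (7) and parity, the remaining integral satisfies

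$$
\tfrac12\iint[\Phi(q)\chi(k)-\Phi(k)\chi(q)]^2\,\partial_\eta\omega\;\longrightarrow\;-2I_+^2-2I_+I_-=-4I_0I_+ .\qquad∎
$$

### Elimination of the total momentum

Let $h_x$ be the Fourier coefficients of $h$, so that $x$ is the displacement of the spectator from the pair. Define the odd function $\tilde h$ by

$$
\tilde h_x={\rm sgn}(x)\big[(|h_x|^2+|h_{-x}|^2)/2\big]^{1/2}.
$$

**Lemma 3.** *For all $\mu,\eta,K$, we have $Q_\mu(h)|_K\ge Q_\mu(\tilde h)|_{K=0}+a(\mu)|h_0|^2$.*

*Proof.* Let $w_\sigma$ be the heat kernel of $t_\sigma\varepsilon$ at time $\tau$. In position space, $A_\mu-B_\mu$ has kernel

$$
\int_0^\infty d\tau\,e^{-\mu\tau}w_\uparrow(d-d')\big[w_\downarrow(d-d')w_\downarrow(s-s')-w_\downarrow(d-s')w_\downarrow(s-d')\big].
$$

By the Karlin–McGregor theorem [11], the bracket is nonnegative for $d<s$, $d'<s'$. By antisymmetry it therefore has the sign of $(s-d)(s'-d')$.

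The kernel at momentum $K$ is a sum of such terms with phases. Its modulus is thus at most $F(x,x')$, where ${\rm sgn}(xx')F(x,x')$ is the kernel at $K=0$. Since $F(-x,-x')=F(x,x')$, the Cauchy–Schwarz inequality gives

$$
(A_\mu-B_\mu)(h)|_K\le\sum F(x,x')|\tilde h_x||\tilde h_{x'}|=(A_\mu-B_\mu)(\tilde h)|_{K=0}.
$$

Finally, $\|h\|^2=\|\tilde h\|^2+|h_0|^2$. ∎

## Results and discussion

### The balanced case

**Theorem 1.** *Let $t_\uparrow=t_\downarrow$ and let $u>0$ be arbitrary. On the two-leg ladder and on every periodic ladder, no state with zero total momentum in both directions lies below the pair-plus-fermion threshold. On every open ladder, the same holds for $K=0$ states that are odd under longitudinal reflection.*

*Proof.* Write the resolvent in (1) as a Laplace transform. The semigroup factorizes between the two directions, so

$$
\mathcal Q=\frac1u-\int_0^\infty d\tau\,e^{-\lambda\tau}\big(\mathsf A_\tau\otimes\mathsf A'_\tau-\mathsf B_\tau\otimes\mathsf B'_\tau\big).
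$$

Here $\mathsf A_\tau=\mathcal J^\dagger e^{-\tau H_0}\mathcal J$ and $\mathsf B_\tau=\mathcal J^\dagger Xe^{-\tau H_0}\mathcal J$ refer to the chain, and primes refer to the rung. Since $1\pm X\ge0$ commutes with $H_0$,

$$
\pm\mathsf B_\tau\le\mathsf A_\tau\le a_\tau:=\int e^{-2\tau\varepsilon},\qquad \pm\mathsf B'_\tau\le\mathsf A'_\tau\le\Pi_\tau:=\sum_{lm}e^{-\tau(e_l+e_m)}|\varphi_l\varphi_m\rangle\langle\varphi_l\varphi_m| .
$$

At $K=0$ the kernel of $\mathsf B_\tau$ is

$$
e^{-\tau\varepsilon(k)}e^{-\tau\varepsilon(q)}\sum_{x\in\mathbb Z}w(x)\,(\cos xk\cos xq-\sin xk\sin xq),
$$

where $w\ge0$ is the heat kernel. Hence $\mathsf B_\tau\ge0$ on even functions and $\mathsf B_\tau\le0$ on odd ones.

For $f$ odd along the legs, the operator in parentheses is therefore at most $(\mathsf A_\tau-\mathsf B_\tau)\otimes\Pi_\tau$. Its Laplace transform is

$$
\sum_{lm}(A_{\mu_{lm0}}-B_{\mu_{lm0}})\otimes|\varphi_l\varphi_m\rangle\langle\varphi_l\varphi_m|\le\Pi\le\frac1u ,
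$$

by Lemma 1 and (5). This holds on every ladder.

On a periodic ladder at zero transverse momentum, $\mathsf B'_\tau$ has the same sign structure as $\mathsf B_\tau$. If $f$ is odd along the rung, the operator in parentheses is at most $a_\tau(\mathsf A'_\tau-\mathsf B'_\tau)$. The ring version of Lemma 1, applied at $\mu=\lambda+2\varepsilon(q)$ and integrated over $q$, again gives the bound $1/u$.

If $f$ is even in both directions, then $\mathsf B_\tau\otimes\mathsf B'_\tau\ge0$. What remains is at most $a_\tau\Pi_\tau$, whose transform is $\Pi$. The two-leg rung is a two-site ring with dispersion $\varepsilon/2$, on which every function of momentum is even. ∎

Theorems 2 and 3 below, taken at $\eta=0$, remove all restrictions on momentum and parity for small and large $u$.

### The imbalanced case at weak attraction

Define

$$
\gamma=\sum_y\varphi_0^4,\qquad O_{lm}=\sum_y\varphi_0^2\varphi_l\varphi_m,\qquad R(\mu)=\frac{\mu+6}{[\mu(\mu+8)]^{3/2}},
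$$

$$
c_W=\frac\gamma8\sum_{(l,m)\ne(0,0)}O_{lm}^2\,R(e_l+e_m). \tag{10}
$$

This constant is positive because $O_{11}>0$.

**Theorem 2.** *Fix a ladder and $\eta_1<1$. There are $u_0,C>0$ such that, for $u<u_0$ and $0\le\eta\le\eta_1$,*

$$
E_{\rm tr}>0\ \text{ if }\ \eta>c_Wu^3+Cu^4,\qquad E_{\rm tr}=0\ \text{ if }\ \eta<c_Wu^3-Cu^4 .
$$

*Proof.* **Step 1: the pair.** Every $\mu_{lmn}$ other than $\mu_{000}=\lambda$ stays in a compact subset of $(0,\infty)$. Hence $\Pi=a(\lambda)|\varphi_0^2\rangle\langle\varphi_0^2|+O(1)$, and (5) gives

$$
\kappa=\tfrac14\gamma u\,(1+O(u)). \tag{11}
$$

The top eigenvector of $\Pi$ is $\xi=\gamma^{-1/2}\varphi_0^2+O(u)$. All other eigenvalues are $O(1)$.

**Step 2: reduction to one channel.** Decompose $f(k)$ orthogonally into a multiple of $\xi\otimes\varphi_0$ and a remainder $f_\perp(k)$, and put $h=f_{00;0}$. Then, in norm,

$$
f_{lm;n}=\delta_{n0}\beta_{lm}h+O(\|f_\perp\|),\qquad \beta_{lm}=\frac{\langle\varphi_l\varphi_m,\xi\rangle}{\langle\varphi_0^2,\xi\rangle}=\frac{O_{lm}}\gamma+O(u).
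$$

Let a prime on a sum exclude the term with all indices zero. Equation (4) becomes

$$
\begin{aligned}
\mathcal Q(f)={}&\big\langle f,\big(u^{-1}-\Pi\otimes|\varphi_0\rangle\langle\varphi_0|\big)f\big\rangle+Q_\lambda(h)+{\sum_{lm}}'D_{\mu_{lm0}}(f_{lm;0})\\
&-\sum_{lm,\,n\ne0}A_{\mu_{lmn}}(f_{lm;n})+{\sum_{lmn}}'\langle f_{lm;n},B_{\mu_{lmn}}f_{ln;m}\rangle .
\end{aligned}
$$

The first term is at least $cu^{-1}\|f_\perp\|^2$ and vanishes when $f_\perp=0$. The fourth is $O(\|f_\perp\|^2)$.

The kernels in the last sum are uniformly analytic in a complex strip, so they decay exponentially in both position variables. That sum is therefore bounded by $C\mathcal L(h)+C\|f_\perp\|^2$, where $\mathcal L(h)=\sum_xe^{-c|x|}|h_x|^2$.

For the third term, use the following inequality, valid for any nonnegative form:

$$
D(h_1+h_2)\ge(1-C_1u)D(h_1)-(C_1u)^{-1}D(h_2). \tag{12}
$$

Choose $C_1$ large enough that the first term absorbs all errors involving $f_\perp$. With $N={\sum}'\beta_{lm}^2D_{\mu_{lm0}}$, we obtain

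$$
\mathcal Q(f)\ge Q_\lambda(h)+(1-Cu)N(h)-C\mathcal L(h), \tag{13}
$$

$$
\mathcal Q(f)\le Q_\lambda(h)+N(h)+C\mathcal L(h)\qquad\text{if }f_\perp=0. \tag{14}
$$

**Step 3: reduction to $K=0$.** Each $D_\mu$ in $N$ differs from $Q_\mu$ by $O(\mathcal L)$. Apply Lemma 3 to these $Q_\mu$ and to $Q_\lambda$. We have $\mathcal L(h)=\mathcal L(\tilde h)+|h_0|^2$, and $a(\lambda)|h_0|^2$ absorbs $C|h_0|^2$ for small $u$.

Thus (13) holds, with a new $C$, when its right side is evaluated at $K=0$ on $\tilde h$. For odd functions, $|\sin kx|\le|x||\sin k|$ gives $\mathcal L\le CS$.

**Step 4: evaluation on $\chi$.** By (3),

$$
D_{\mu_{lm0}}(k)=\big[R(e_l+e_m)+O(\eta+u^2)\big]\varepsilon(k)+O(\varepsilon(k)^2).
$$

Also $\int\varepsilon\chi^2=2I_+$, $\int\varepsilon^2\chi^2=O(\kappa^{-1})$ and $S(\chi)\le4a(\lambda)^2=O(\kappa^{-2})$. Using (9)–(11),

$$
\frac{N(\chi)}{4I_0I_+}=c_Wu^3\,(1+O(u+\eta)),\qquad \frac{S(\chi)}{4I_0I_+}=O(u^4). \tag{15}
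$$

Concavity gives $Q^\eta_\lambda(\chi)\le-4I_0I_+\eta$. So the right side of (14) is negative on $\chi$ when $\eta>c_Wu^3+Cu^4$. All these forms are continuous in $\|\cdot\|_D$, so it is also negative on a square-integrable truncation of $\chi$. A trimer is therefore bound.

**Step 5: absence of binding.** Let $\eta\le c_Wu^3$ and write $\tilde h=\alpha\chi+h'$ as in Lemma 2. Parts (a) and (b), with Young's inequality for the cross term, give

$$
Q^\eta_\lambda(\tilde h)\ge\tfrac c2\|h'\|_D^2-|\alpha|^2\big(4I_0I_+\eta+C\eta^2\kappa^{-6}\big).
$$

Since $N(k)\le C\varepsilon(k)$, part (c) and (12) give

$$
N(\tilde h)\ge(1-C_1u)|\alpha|^2N(\chi)-\frac C{C_1}\|h'\|_D^2,\qquad S(\tilde h)\le2|\alpha|^2S(\chi)+C\kappa\|h'\|_D^2 .
$$

Take $C_1$ large and then $u$ small. The terms in $h'$ then have a nonnegative sum, and (15) yields

$$
\mathcal Q(f)\ge4I_0I_+|\alpha|^2\,(c_Wu^3-\eta-Cu^4)
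$$

for every $K$. ∎

The threshold is thus set by virtual excitation of higher rung modes. For open ladders, (10) gives $c_2=5/(6144\sqrt3)\approx4.7\times10^{-4}$ and $c_3\approx3.4\times10^{-4}$. For periodic ladders it gives

$$
c_W=\frac1{8W^3}\sum_{j=1}^{W-1}R\big(2\varepsilon(2\pi j/W)\big)\;\longrightarrow\;\frac{3\zeta(3)}{1024\pi^3}\qquad(W\to\infty).
$$

At weak coupling, three legs therefore need less imbalance than two. This reverses the trend seen at $U=-7t_\uparrow$ in [3]. The range $u<u_0$ depends on $W$, so the limit above is not a statement about the square lattice.

### The imbalanced case at strong attraction

Let $T$ be the adjacency operator of the ladder, and let $\rho=\|T\|$. Let $\nu$ be the largest eigenvalue of the graph Laplacian $\Delta_\perp$ of a rung. The bipartite cases are:

- open ladders, with $\rho=2+2\cos\frac\pi{W+1}$ and $\nu=2+2\cos\frac\pi W$;
- periodic ladders of even width, with $\rho=\nu=4$.

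Put $p_*=\sqrt{2(4+\nu)/u}$.

**Theorem 3.** *On a bipartite ladder, for all sufficiently large $u$,*

$$
E_{\rm tr}>0\ \text{ if }\ \eta>\frac{Wp_*}\rho+\frac Cu,\qquad E_{\rm tr}=0\ \text{ if }\ \eta<\frac{Wp_*}\rho-\frac Cu .
$$

*For $\eta=O(u^{-1/2})$,*

$$
E_{\rm tr}=\max\Big\{\Big(\frac{\rho\eta}W\Big)^2-\frac{2(4+\nu)}u,\ 0\Big\}+O(u^{-3/2}). \tag{16}
$$

*On a periodic ladder of odd width there is $\eta_0>0$ such that $E_{\rm tr}=0$ for $\eta\le\eta_0$ and all sufficiently large $u$.*

*Proof.* We use (1) with $0\le b=O(1/u)$ and set $p=(p_*^2+b)^{1/2}$. Since $(1-X)\mathcal J$ annihilates functions supported on $d=s$, we may assume $f(d,d)=0$. Let $x$ be the longitudinal displacement from $d$ to $s$, and put $\mathcal L(f)=\sum e^{-|x|}|f(d,s)|^2$.

**Step 1: expansion in $1/u$.** Let $P(z)$ be the restriction of $(z-t_\uparrow T_1-t_\downarrow T_2)^{-1}$ to doubly occupied sites. Its Neumann series is

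$$
P(z)=z^{-1}+z^{-3}M+O(z^{-4}),\qquad M=4\eta^2\deg+2(1-\eta^2)(\deg+T)\ge0,
$$

where $\deg$ is multiplication by the coordination number. The number $\mathcal E=-E_0(1,1)=u+O(1/u)$ satisfies $\|P(\mathcal E)\|=1/u$. Hence

$$
Y:=u^2\big(u^{-1}-P(\mathcal E)\big)\ge0,\qquad Y=\frac{\|M\|-M}u+O(u^{-2}).
$$

The direct term of (1) is $P(\mathcal E+b+t_\downarrow(\rho-T_s))$, where $P$ acts on $d$ and $T_s$ acts on $s$. For $z=\mathcal E+O(1)$ we have $-P'(z)=u^{-2}(1+O(1/u))$.

In the Neumann series of the exchange term, order zero vanishes. Order one is the hop of the light particle from $d$ to $s$. Order $n\ge2$ has norm at most $(C/u)^{n+1}$ and involves only $|x|\le n$. Therefore

$$
u^2\mathcal Q(f)=(1+O(u^{-1}))\big\langle f,[b+t_\downarrow(\rho-T_s)]f\big\rangle+Y(f)+t_\uparrow\sum_{d\sim s}\overline{f(d,s)}f(s,d)+O(u^{-1})\mathcal L(f). \tag{17}
$$

The error multiplying the kinetic term is relative, so the threshold is kept exactly.

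**Step 2: a sum of squares.** The hopping terms in (17) are the ladder version of the atom–dimer Hamiltonian of [7]. On a bipartite ladder we remove the exchange sign by a sublattice gauge, as in Nagaoka's problem [12]:

$$
f(d,s)=(-1)^d\varphi(s)g(d,s).
$$

Here $\varphi(s)$ is $\varphi_0$ evaluated on the leg of $s$, so that $T\varphi=\rho\varphi$. At fixed $K$, translation by one rung multiplies $g$ by $e^{i\theta}$, with $\theta=K-\pi\in[-\pi,\pi]$. All sums are now taken per rung. The hopping terms equal $t_\downarrow G_1+t_\uparrow G_2-2\eta V$, where

$$
\begin{aligned}
G_1&=\sum_d\sum_{\text{bonds }\{s,s'\}\not\ni d}\varphi(s)\varphi(s')|g(d,s)-g(d,s')|^2,\\
G_2&=\sum_{\text{bonds }\{d,s\}}\varphi(d)\varphi(s)|g(d,s)-g(s,d)|^2,\\
V&=\sum_d\sum_{s\sim d}\varphi(d)\varphi(s)|g(d,s)|^2 .
\end{aligned}
$$

Split $G=G_1+G_2$ into $G_{\rm near}+G_{\rm far}$. The near part contains the terms in which both configurations have $|x|\le1$.

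Because $W\ge2$, the spectator can pass around the pair within $|x|\le1$. An exchange then moves the pair to any neighboring site. Let $\alpha$ be the value of $g$ at one fixed near configuration with $d$ on rung zero. Summing differences along these paths gives, for $d$ on that rung,

$$
|g(d,s)-\alpha|^2\le CG_{\rm near}\ \ (|x|\le1),\qquad \theta^2|\alpha|^2\le CG_{\rm near},\qquad \mathcal L\le C(|\alpha|^2+G). \tag{18}
$$

The middle inequality uses an exchange along a leg. In particular,

$$
V=\rho|\alpha|^2+O\big(|\alpha|G_{\rm near}^{1/2}+G_{\rm near}\big).
$$

In this gauge $\deg+T$ becomes the Laplacian $\Delta_\parallel+\Delta_\perp$ acting on $d$, whose norm is $4+\nu$.

**Step 3: binding.** Take $\theta=0$ and $g=e^{-p\max(|x|-1,0)}$ for $s\ne d$. Then

$$
G_2=0,\qquad V=\rho,\qquad G_1=2W\tanh(p/2)\le Wp,\qquad \|f\|^2\le W/p+C.
$$

Since $Y+b\le p^2+C\eta^2/u+C/u^2$, equation (17) gives

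$$
u^2\mathcal Q\le2Wp-2\rho\eta+C\big(u^{-1}+\eta^2u^{-1/2}\big).
$$

Thus $E_{\rm tr}>b$ whenever $\rho\eta>Wp+C/u$.

**Step 4: absence of binding.** Let $\eta=O(u^{-1/2})$. Dropping the nonnegative terms $Y$ and $b$ gives $u^2\mathcal Q\ge cG-Cu^{-1/2}|\alpha|^2$. By (18), this is nonnegative unless $\theta^2\le Cu^{-1/2}$. We assume the latter from now on.

Translating $d$ by one rung is the same as translating $s$ backwards, up to the phase $e^{i\theta}$. Hence

$$
\Delta_\parallel(\varphi g)\le2\theta^2\|f\|^2+C(G+|\alpha|^2).
$$

Up to an error $Cu^{-1}(G+|\alpha|^2)$, the form $Y+b$ is therefore bounded below by that of

$$
\frac2u(4+\nu-\Delta_\perp)+b-Cu^{-3/2}.
$$

This operator is positive. The constant vector on a rung is an eigenvector, with eigenvalue at least $(1-Cp)p^2$.

For $x\ne0$, define $m_x=W^{-1}\sum_{y,y'}\varphi_0(y')^2g\big((0,y),(x,y')\big)$. Projecting on that constant vector and on $\varphi_0$ gives

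$$
(Y+b)(f)\ge(1-Cp)p^2W\sum_{x\ne0}|m_x|^2-Cu^{-1}(G+|\alpha|^2),
$$

$$
G_{\rm far}\ge W\sum_{x\ge1}\big(|m_{x+1}-m_x|^2+|m_{-x-1}-m_{-x}|^2\big).
$$

Summing $|m_x|^2-|m_{x+1}|^2\le2|m_x||m_{x+1}-m_x|$ yields

$$
\sum_{x\ge1}\big(|m_{x+1}-m_x|^2+p^2|m_x|^2\big)\ge p|m_1|^2,
$$

and similarly for $x\le-1$. Consequently

$$
u^2\mathcal Q\ge cG_{\rm near}+(1-Cp)Wp\big(|m_1|^2+|m_{-1}|^2\big)-2\eta V-Cu^{-1}|\alpha|^2 .
$$

By (18), $m_{\pm1}=\alpha+O(G_{\rm near}^{1/2})$. Young's inequality absorbs the cross terms into $cG_{\rm near}$, leaving

$$
u^2\mathcal Q\ge|\alpha|^2\,(2Wp-2\rho\eta-C/u).
$$

Thus $E_{\rm tr}\le b$ whenever $\rho\eta<Wp-C/u$. Taking $b=0$ in Steps 3 and 4 gives the threshold. Varying $b$ gives (16).

**Step 5: odd rings.** Omit the factor $(-1)^d$. Then $G_2$ contains $|g(d,s)+g(s,d)|^2$. Carrying the pair once around the ring reverses the sign of $\alpha$, so $|\alpha|^2\le CG$ and $\mathcal L\le CG$. Using only $Y\ge0$, we obtain $u^2\mathcal Q\ge(c-C\eta-C/u)G$. This is nonnegative for small $\eta$ and large $u$. ∎

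On periodic ladders of even width, the critical imbalance is simply $W/\sqrt u+O(1/u)$. Step 4 also shows that, near threshold, only momenta with $K-\pi=O(u^{-1/4})$ can bind. The weak-coupling trimer constructed in Theorem 2 has $K=0$.

**Corollary.** *On every ladder, any fixed ratio $0<t_\downarrow/t_\uparrow<1$ binds a trimer for all sufficiently small $u$. On a bipartite ladder it also does so for all sufficiently large $u$. If the ratio is close enough to one, there is an intermediate coupling at which no trimer is bound.*

*Proof.* The first two statements follow from Theorems 2 and 3. For the third, fix $u<u_0$ with $c_Wu^3-Cu^4>0$, and take $\eta$ below this number. ∎

The fading of trimers observed in [3] is therefore tied to the couplings simulated there. No finite width excludes trimers at any nonzero imbalance.

## Summary

For Hubbard ladders of every width, the critical imbalance $\eta=(t_\uparrow-t_\downarrow)/(t_\uparrow+t_\downarrow)$ for trimer binding is

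$$
c_W|U|^3+O(U^4)\quad(U\to0^-),\qquad \frac W\rho\sqrt{\frac{2(4+\nu)}{|U|}}+O(|U|^{-1})\quad(U\to-\infty),
$$

in units where $t_\uparrow+t_\downarrow=2$. The second formula applies to bipartite ladders, where binding is reentrant. Periodic ladders of odd width retain a finite threshold at strong attraction. For equal hopping, $E_{\rm tr}$ is exactly zero at weak and strong attraction on every ladder, and zero-momentum trimers are absent on periodic ladders at every attraction.

At intermediate coupling, Theorem 1 does not cover nonzero momenta, or reflection-even states on open ladders with $W\ge3$. It therefore proves only part of the numerical finding of [3] at $U=-7t_\uparrow$. Whether the trimers found here suppress FFLO correlations at finite density also remains open.
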